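# High order steady-state approximation of the M/GI/n system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We expand the steady-state distribution of the customer count in the $M/GI/n$ system to all orders in $1/\sqrt R$, where $R$ is the offered load. The service time distribution is assumed to have a smooth hazard rate; phase-type and lognormal distributions are covered. The leading term comes from the infinite-dimensional Halfin–Whitt diffusion limit, and $K$ terms approximate the distribution in total variation with error of order $R^{-K/2}$. As consequences, we find the exact rate of convergence to the diffusion limit and extend refined square-root staffing to general service times. The proof uses Stein's method. Its main ingredient is a set of gradient bounds, of every order, for an infinite-dimensional Poisson equation whose drift has a kink.

**Keywords:** Stein's method; steady state; many-server queue; general service times; high order approximation; square-root staffing.

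## 1. Introduction

Stein's method gives error bounds for steady-state diffusion approximations of many-server queues that have a finite-dimensional Markov description [5, 7, 13]. This paper treats the $M/GI/n$ system, whose diffusion limit has no such description in general. Customers arrive in a Poisson stream and are served in order of arrival by $n$ identical servers. Service times are i.i.d. with distribution $G$ and mean one, so the arrival rate $R$ is the offered load. We assume $1\le R<n$, let $X(\infty)$ be the steady-state customer count, and set
$$
\delta=1/\sqrt R,\qquad \beta=\delta(n-R),\qquad \tilde X(\infty)=\delta(X(\infty)-R).
$$
The values of $\tilde X(\infty)$ lie in the lattice $\mathbb L=\{\delta(i-R):i\in\mathbb Z\}$, which contains $\beta$. Letting $R\to\infty$ with $\beta$ fixed is the Halfin–Whitt regime [14].

For exponential service times, the usual diffusion approximation has error $O(\delta)$ [7]. Braverman and Dai [4] reduced this to $O(\delta^2)$ for smooth test functions by using a state-dependent diffusion coefficient. Braverman, Dai and Fang [6] developed higher order approximations for one-dimensional chains and left the multidimensional case open. For phase-type service times with abandonment, the known error bound is $O(\delta)$ [5].

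For general service times, Aghajani and Ramanan [2] proved that $\tilde X(\infty)$ converges in distribution, without a rate. The limit $Y(\infty)$ is the marginal of a stationary solution of Reed's equation [20],
$$
Y_t=\xi_t+\int_0^\infty (Y_{t-s}-\beta)^+\,G(ds).\tag{1.1}
$$
Here $\xi$ is a centered stationary Gaussian process with covariance $\int_{|t|}^\infty\bar G(a)\,da$, and $\bar G=1-G$. We construct this solution in Section 2.

We obtain the rate of convergence and all the corrections, under the following standing assumption.

**Assumption 1.** $G$ has a density $g$, and $\bar G>0$ on $[0,\infty)$. The hazard rate $r=g/\bar G$ is infinitely differentiable on $[0,\infty)$, each of $r,r',r'',\dots$ is bounded, and $a\,r(a)\to\infty$ as $a\to\infty$.

The assumption implies that $G$ has all moments. It holds for phase-type distributions, and for the lognormal distributions observed in call centers [9].

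**Theorem 1.** *There are functions $p_0,p_1,\dots$ on $\mathbb R\times(0,\infty)$, determined by $G$, with the following properties. The function $p_0(\cdot,\beta)$ is the density of $Y(\infty)$. For all integers $K,m\ge0$ there is a constant $C=C(G,K,m)$ such that, for all $1\le R<n$ and $x\in\mathbb L$,*
$$
\Big|\delta^{-1}\,\mathbb P(\tilde X(\infty)=x)-\sum_{j=0}^{K-1}\delta^jp_j(x,\beta)\Big|\le \frac{C(1+\beta^{-C})}{(1+|x|)^{m}}\,\delta^K .\tag{1.2}
$$
*Moreover, $|p_K(x,\beta)|\le C(1+\beta^{-C})(1+|x|)^{-m}$ for all $x\in\mathbb R$.*

Summing (1.2) over $\mathbb L$ shows that $K$ terms approximate the law of $\tilde X(\infty)$ in total variation to order $R^{-K/2}$. In particular, two terms give the rate $1/R$ of [4], now for general service times and with no smoothness required of the test function. Performance measures have expansions of their own.

**Theorem 2.** *Let $c\in\mathbb L$. Let $h:\mathbb R\to\mathbb R$ be left-continuous at $c$ and smooth up to $c$ on each side, with $h$ and each of its derivatives bounded by a polynomial. There are numbers $\gamma_j(h,\beta)$, not depending on $R$, with $\gamma_0=\mathbb Eh(Y(\infty))$, such that for every $K\ge0$,*
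$$
\Big|\mathbb Eh(\tilde X(\infty))-\sum_{j=0}^{K-1}\delta^j\gamma_j(h,\beta)\Big|\le C(1+\beta^{-C})\,\delta^K .
$$
*The constant $C$ depends only on $G$, $K$ and the polynomial bounds.*

With $h(x)=(x-\beta)^+$, the mean queue length is $\gamma_0\sqrt R+\gamma_1+O(1/\sqrt R)$. With $h(x)=1(x>\beta)$, and Theorem 1 for the atom at $\beta$, the delay probability is
$$
\mathbb P(X(\infty)\ge n)=\alpha_0(\beta)+\delta\alpha_1(\beta)+\dots+\delta^{K-1}\alpha_{K-1}(\beta)+O(\delta^K),\tag{1.3}
$$
where $\alpha_0(\beta)=\mathbb P(Y(\infty)>\beta)$. We record two further consequences.

**Corollary 1.** *Uniformly for $\beta$ bounded away from zero, the Wasserstein distance between $\tilde X(\infty)$ and $Y(\infty)$ is $O(1/\sqrt R)$, and the Kolmogorov distance is of exact order $1/\sqrt R$.*

**Corollary 2.** *The function $\alpha_0$ is differentiable, with $\alpha_0'<0$. Fix $\beta>0$ and put $\beta_\bullet=-\alpha_1(\beta)/\alpha_0'(\beta)$. Let $n^*(R)$ be the least number of servers for which the delay probability is at most $\alpha_0(\beta)$. There is a constant $C=C(G,\beta)$ such that, for all large $R$,*
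$$
\big\lceil R+\beta\sqrt R+\beta_\bullet-C/\sqrt R\,\big\rceil\le n^*(R)\le\big\lceil R+\beta\sqrt R+\beta_\bullet+C/\sqrt R\,\big\rceil .
$$

The rule $\lceil R+\beta\sqrt R+\beta_\bullet\rceil$ is therefore exactly optimal unless its argument is within $C/\sqrt R$ of an integer.

Our results have two limitations. The constants grow polynomially as $\beta\downarrow0$, whereas the Erlang-C bound of [4] is uniform over all $R<n$. Also, the coefficients are given by a recursion involving the diffusion limit and, like the limit itself, have no closed form in general.

The proof rests on three observations.

- If waiting customers are counted as having age zero, the drift of the age distribution is affine on each side of the hyperplane $\{x=\beta\}$.
- A perturbation parallel to this hyperplane can be absorbed into the arrival noise. This controls all tangential derivatives of the solution to the Poisson equation, and the equation itself then controls the normal derivatives.
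- The customer count moves by one lattice step at a time, so no jump crosses the kink. The Taylor errors are then test functions of the same kind as the original one, and the argument can be iterated.

Corrected approximations for many-server queues were obtained from explicit formulas by Janssen, van Leeuwaarden and Zwart, for deterministic [15] and exponential [16] service times. Corollary 2 extends the staffing refinement of [16]. Stein's method has been applied with general service times to systems with a low-dimensional limit [8], including high order approximations for the $M/G/1$ queue [10]. We know of no earlier rate of convergence for the stationary $M/GI/n$ system with a general service time distribution.

Several of our tools have precedents. The age description is that of Kaspi and Ramanan [17], and the smoothness condition on $r$ is used in [21] for infinite-server queues. Shifting the arrival noise by the solution of a renewal equation is the idea behind the asymptotic coupling of [1]; we use it to differentiate the semigroup. Our pathwise bound on the queue in Appendix B.2 is in the spirit of [11]. Expansions by iteration of a Stein or Poisson equation appear, for smooth problems, in [3, 12, 22].

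Section 2 sets up the Poisson equation, the Taylor expansion, and the moment and gradient bounds. Section 3 proves Theorems 1 and 2. The appendices prove the technical lemmas and the corollaries.

We write $\varepsilon_a$ for the unit mass at $a$, and $v(\varphi)$ for the action of a measure or linear functional $v$ on a function $\varphi$. We also regard $G$ as a measure, and put $G_e(da)=\bar G(a)\,da$. Convolution on $[0,\infty)$ is denoted by $*$, and the $L^p$ norm of a random variable by $\|\cdot\|_p$.

## 2. Roadmap for Proofs

### 2.1. The State and the Diffusion Model

In steady state, let $Q$ be the number of waiting customers, and let $\nu$ put a unit mass at the age (elapsed service time) of each customer in service. Our state is
$$
\mathbf X=\delta(\nu+Q\varepsilon_0-RG_e),\qquad\text{so that }\ \mathbf X(1)=\tilde X(\infty).
$$

For $k\ge2$ and $m\ge1$, let $|v|_{k,m}$ be the Hilbert norm dual to the norm
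$$
\Big(\sum_{j=0}^k\int_0^\infty(1+a)^{-2m}\varphi^{(j)}(a)^2\,da\Big)^{1/2}
$$
on $C_c^\infty[0,\infty)$. It decreases in $k$ and increases in $m$. Put
$$
V_k=\{v:|v|_{k,m}<\infty\text{ for all }m\},\qquad V=\bigcup_kV_k.
$$
Elements of $V_k$ act on all functions whose derivatives up to order $k$ grow polynomially. By Sobolev embedding, $|\varepsilon_a|_{2,m}\le C(1+a)^m$. For $j\ge1$, the curve $a\mapsto\varepsilon_a$ is $C^j$ in $V_{j+1}$, and its derivatives obey the same bound there.

For $z\in V$ we write
$$
x=z(1),\qquad q(z)=(x-\beta)^+,\qquad \hat z=z-q(z)\varepsilon_0 .
$$
Thus $q(\mathbf X)=\delta Q$ and $\hat{\mathbf X}=\delta(\nu-RG_e)$. A direction $v\in V$ is *tangential* if $v(1)=0$.

Let $A\varphi=\varphi'-r\varphi$. This operator generates the semigroup $T_t\varphi(a)=\varphi(a+t)\bar G(a+t)/\bar G(a)$. We write $vA$ and $vT_t$ for the dual actions. Since $a\,r(a)\to\infty$, for every $j$,
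$$
\frac{\bar G(a+t)}{\bar G(a)}\le C_j\Big(\frac{1+a}{1+a+t}\Big)^j .
$$
Each $a$-derivative of the left side is bounded by a constant multiple of the left side. Hence, for every $j\ge0$,
$$
|vT_t|_{k,m}\le C(1+t)^{-j}|v|_{k,m+j},\qquad |vA|_{k+1,m}\le C|v|_{k,m}.\tag{2.1}
$$

Let $W$ be a standard Brownian motion. Let $M'$ be an independent $V_2$-valued Wiener process with $\mathbb EM'_1(\varphi)^2=G(\varphi^2)$, and put $M=W\varepsilon_0-M'$. The diffusion model started at $z\in V_k$ is
$$
\mathbf Y_t=z+\int_0^tb(\mathbf Y_s)\,ds+M_t,\qquad b(z)=\hat zA.\tag{2.2}
$$
We solve it in the mild form
$$
\mathbf Y_t=zT_t+\int_0^tq(\mathbf Y_s)\,\kappa_{t-s}\,ds+N_t,\qquad \kappa_t=-\varepsilon_0AT_t,\qquad N_t=\int_0^tdM_s\,T_{t-s}.\tag{2.3}
$$
Since $\kappa_t(\varphi)=-(\varphi\bar G)'(t)$, the process $Y_t=\mathbf Y_t(1)$ must satisfy
$$
Y=\xi+g*(Y-\beta)^+,\qquad \xi_t=z(T_t1)+N_t(1).\tag{2.4}
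$$
This Volterra equation has a unique continuous solution. Formula (2.3) then defines a Markov process in $V_k$, which satisfies (2.2) in $V_{k+1}$. We write $P_t$ for its semigroup and $\pi$ for its invariant law (see Lemma 4). The variable $Y(\infty)$ has the law of $x$ under $\pi$.

**Convention.** The index $k\ge2$ is arbitrary but fixed, and all states and directions lie in $V_k$. We write $I_1\lesssim I_2$ if, for some $C$ and $m$,
$$
I_1\le C\big(1+\beta^{-1}+|z|_{k,m}+|z'|_{k,m}\big)^m\,I_2 .
$$
Here $z,z'$ are the states appearing in the statement, if any, and an unsubscripted norm $|v|$ in $I_2$ means $|v|_{k,m}$. The constants may depend on $G$, on $k$ and other fixed indices, and on the constants in the hypotheses. They do not depend on $R$, $\beta$, $t$, the vectors, or the breakpoints defined below. From now on $O(\cdot)$ has the same meaning.

### 2.2. Poisson Equation

Fix a set of *breakpoints* $\Gamma$, consisting of $\beta$ and at most one other real number. The hyperplanes $\{x=c\}$, $c\in\Gamma$, cut $V$ into at most three closed *slabs*.

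A function $F$ on a slab is *regular* if it is smooth, up to the boundary, on every finite-dimensional section, and if for all $k\ge2$ and $\ell\ge0$,
$$
\big|D^\ell F(z)[v_1,\dots,v_\ell]\big|\lesssim|v_1|\cdots|v_\ell| .\tag{2.5}
$$
Regular functions on a hyperplane are defined in the same way, using tangential directions. Our functions may depend on $\beta$ and $\Gamma$; by the convention, the constants in (2.5) may not.

A function on $V$ is *piecewise regular* if it agrees with a regular function inside each slab. On a hyperplane, the function and its derivatives take their values from the left. The superscript $+$ denotes values from the right.

An *observable* is a pair $\theta=(F,J)$. Here $F$ is piecewise regular, and $J=(J_c)_{c\in\Gamma}$ consists of regular functions on the hyperplanes. When $\Gamma\subset\mathbb L$, we put
$$
\langle\theta\rangle=\mathbb E\Big[F(\mathbf X)+\delta^{-1}\sum_{c\in\Gamma}J_c(\mathbf X)\,1(\tilde X(\infty)=c)\Big].
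$$
We write $1_c$ for the choice of $J$ that equals one on $\{x=c\}$ and zero on the other hyperplane, if there is one.

Abbreviate $D^if[v,\dots,v]$ to $D^if[v^i]$. The generator of $\mathbf Y$ is
$$
\mathcal L_0f(z)=Df[b(z)]+\tfrac12D^2f[\varepsilon_0^2]+\tfrac12\int D^2f[\varepsilon_a^2]\,G(da).
$$
For continuous, piecewise regular $f$ and $j\ge0$, define on each hyperplane
$$
\mathcal B_jf=\frac{1}{(j+1)!}\big(D^{j+1}f^+-D^{j+1}f\big)[\varepsilon_0^{j+1}].
$$

**Lemma 1.** *For every observable $\theta=(F,J)$ there are a number $\gamma_0(\theta)=O(1)$ and a continuous, piecewise regular function $f_\theta$, both linear in $\theta$, such that*
$$
\mathcal L_0f_\theta=\gamma_0(\theta)-F,\qquad \mathcal B_0f_\theta=-J.\tag{2.6}
$$
*The variable $Y(\infty)$ has a continuous density $p_0(\cdot,\beta)$. We have $\gamma_0(F,0)=\pi F$ and $\gamma_0(0,1_c)=p_0(c,\beta)$.*

The lemma is proved in Appendix C. Neither $\gamma_0(\theta)$ nor $f_\theta$ involves $R$.

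### 2.3. Comparing Generators

An arrival adds $\delta\varepsilon_0$ to $\mathbf X$. A departure at age $a$ subtracts $\delta\varepsilon_a$. This is so even when a waiting customer then enters service, because that customer is already counted at age zero. Between jumps, $\mathbf X$ moves with the tangential velocity $\delta\nu\partial$, where $v\partial(\varphi)=v(\varphi')$.

For continuous, piecewise regular $f$, the generator of the queue is therefore
$$
\mathcal Gf(\mathbf X)=Df[\delta\nu\partial]+\delta^{-2}\big(f(\mathbf X+\delta\varepsilon_0)-f(\mathbf X)\big)+\int r(a)\big(f(\mathbf X-\delta\varepsilon_a)-f(\mathbf X)\big)\nu(da).
$$
The total jump rate is bounded, and Lemma 3 below makes every term integrable. Dynkin's formula and stationarity give
$$
\mathbb E\,\mathcal Gf(\mathbf X)=0.\tag{2.7}
$$

### 2.4. Taylor Expansion

For $j\ge1$, define
$$
\mathcal L_jf(z)=\frac{D^{j+2}f[\varepsilon_0^{j+2}]+(-1)^j\int D^{j+2}f[\varepsilon_a^{j+2}]\,G(da)}{(j+2)!}-\frac{(-1)^j}{(j+1)!}\,\hat z\big(r\,D^{j+1}f[\varepsilon_\cdot^{j+1}]\big).
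$$
In the last term, $\hat z$ acts on the function $a\mapsto r(a)D^{j+1}f(z)[\varepsilon_a^{j+1}]$. Put $\mathbf L_jf=(\mathcal L_jf,\mathcal B_jf)$ for $j\ge0$.

**Lemma 2.** *If $f$ is continuous and piecewise regular, then each $\mathbf L_jf$ is an observable. If also $\Gamma\subset\mathbb L$, then for every $K\ge0$,*
$$
\sum_{j=0}^K\delta^j\langle\mathbf L_jf\rangle=O(\delta^K).
$$

*Proof.* On each slab $\hat z$ is affine in $z$, with $|\hat z|_{k,m}\le C|z|_{k,m}$. The vector $b(z)$ and the first $k$ derivatives of $a\mapsto\varepsilon_a$ lie in $V_{k+1}$. So (2.5) for $f$ at index $k+1$, with the product rule and the moments of $G$, gives (2.5) for $\mathcal L_jf$ at index $k$. The regularity of $\mathcal B_jf$ is immediate.

Now let $\Gamma\subset\mathbb L$. The segment from $\mathbf X$ to $\mathbf X+\delta\varepsilon_0$ lies in a single slab, and so does the segment from $\mathbf X$ to $\mathbf X-\delta\varepsilon_a$. We apply Taylor's theorem on each. Substituting $\nu=\delta^{-2}G_e+\delta^{-1}\hat{\mathbf X}$, $G_e\partial=G-\varepsilon_0$ and $rG_e=G$, we find
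$$
\begin{aligned}
\mathcal Gf(\mathbf X)={}&\delta^{-1}Df[G-\varepsilon_0]+Df[\hat{\mathbf X}\partial]\\
&+\sum_{i=1}^{K+2}\frac{\delta^i}{i!}\Big\{\delta^{-2}D^if^+[\varepsilon_0^i]+(-1)^i\big(\delta^{-2}G+\delta^{-1}r\hat{\mathbf X}\big)\big(D^if[\varepsilon_\cdot^i]\big)\Big\}+\mathcal E .
\end{aligned}
$$
By (2.5), for some $m$,
$$
|\mathcal E|\le C\delta^{K+1}(1+\beta^{-1}+|\mathbf X|_{2,m})^m\Big(1+\delta^2\int(1+a)^m\nu(da)\Big).
$$
Since $\delta^2\nu=G_e+\delta\hat{\mathbf X}$, Lemma 3 gives $\mathbb E|\mathcal E|\lesssim\delta^{K+1}$.

If $D^if^+$ is replaced by $D^if$, the terms of order $\delta^{-1}$ cancel. For $0\le j\le K$, the terms of order $\delta^j$ add up to $\mathcal L_jf$. One term of order $\delta^{K+1}$ is left over.

The difference $D^if^+-D^if$ vanishes unless $\tilde X(\infty)\in\Gamma$. In that case it contributes $\delta^{-1}\sum_{j=0}^{K+1}\delta^j\mathcal B_jf$, whose last term is $O(\delta^K)$. Taking expectations and using (2.7) and Lemma 3 completes the proof. ∎

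### 2.5. Moment Bounds and Gradient Bounds

The first of the remaining lemmas is proved in Appendix A, and the other two in Appendix B. The indices $j,l,p\ge1$ are arbitrary.

**Lemma 3.** $\big\|\,|\mathbf X|_{2,l}\big\|_p\lesssim1$.

**Lemma 4.** *Let $\mathbf Y$ and $\mathbf Y'$ start from $z$ and $z'$ and have the same noise. Then*
$$
\big\|\,|\mathbf Y_t|_{k,l}\big\|_p\lesssim(1+t)^{1/2},\qquad \big\|\,|\mathbf Y_t-\mathbf Y'_t|_{k,l}\big\|_p\lesssim(1+t)^{-j}|z-z'| .\tag{2.8}
$$
*There is a unique invariant law $\pi$. It is carried by $V_2$, and $\int|z|_{2,l}^p\,\pi(dz)\lesssim1$.*

**Lemma 5.** *Let $F$ be continuous and piecewise regular. Then*
$$
f=\int_0^\infty(P_tF-\pi F)\,dt
$$
*is piecewise regular, its derivatives of order at most two are continuous across the hyperplanes, and $\mathcal L_0f=\pi F-F$.*

## 3. Proof of Theorems 1 and 2

For an observable $\theta$, put $\theta_i=\mathbf L_if_\theta$. By Lemmas 1 and 2, each $\theta_i$ is again an observable. It is linear in $\theta$ and does not depend on $R$. Define recursively
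$$
\gamma_j(\theta)=\sum_{i=1}^j\gamma_{j-i}(\theta_i),\qquad j\ge1 .
$$
Then $\gamma_j(\theta)=O(1)$ for every $j$.

Suppose $\Gamma\subset\mathbb L$. By (2.6), $\langle\mathbf L_0f_\theta\rangle=\gamma_0(\theta)-\langle\theta\rangle$, so Lemma 2 becomes
$$
\langle\theta\rangle=\gamma_0(\theta)+\sum_{i=1}^K\delta^i\langle\theta_i\rangle+O(\delta^K).\tag{3.1}
$$
We claim that, for every $K\ge0$ and every observable $\theta$,
$$
\langle\theta\rangle=\sum_{j=0}^{K-1}\delta^j\gamma_j(\theta)+O(\delta^K).\tag{3.2}
$$
For $K=0$ this follows directly from (3.1). For $K\ge1$, use the induction hypothesis to expand $\langle\theta_i\rangle$ in (3.1) with error $O(\delta^{K-i})$, and collect powers of $\delta$. This proves (3.2).

Take $\Gamma=\{\beta,c\}$. Theorem 2 is (3.2) with $\theta=(h(x),0)$.

For Theorem 1, define $p_j(c,\beta)=\gamma_j(0,1_c)$ for all real $c$. On the hyperplane $\{x=c\}$ we have $|c|\le C|z|_{k,1}$. Hence $\theta=(0,(1+|c|)^m1_c)$ is an observable, with constants that do not depend on $c$. By linearity, (3.2) for this $\theta$ is (1.2), and the bound $\gamma_K(\theta)=O(1)$ is the bound on $p_K$. Lemma 1 identifies $p_0$. ∎

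**Remark.** For continuous $h$, let $f$ be given by Lemma 5 with $F=h(x)$. Then $\mathcal B_1f=0$, and the first correction is
$$
\gamma_1(h,\beta)=\tfrac12\,\pi\Big[\hat z\big(rD^2f[\varepsilon_\cdot^2]\big)\Big]+\tfrac16\,\pi\Big[D^3f[\varepsilon_0^3]-\int D^3f[\varepsilon_a^3]\,G(da)\Big].
$$
The first term is the effect of the state-dependent variance. For exponential service times $f$ depends only on $x$, so the second term vanishes. This is why the state-dependent diffusion coefficient of [4] suffices for Erlang-C.

In general the second term is needed too. For example, take infinitely many servers ($q\equiv0$) and $h(x)=x^3$, and write $\varphi_t=T_t1$. The two terms are then
$$
3\int_0^\infty G(\varphi_t^3)\,dt\qquad\text{and}\qquad\int_0^\infty\big(\bar G(t)^3-G(\varphi_t^3)\big)\,dt .
$$
They add up to one, in agreement with the third moment of the Poisson distribution. The second is positive whenever $r$ is strictly increasing.

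## Appendix A. Moment Bounds

*Proof of Lemma 3.* We use the following consequence of Theorem 2 of Li and Goldberg [18]. In a stable $M/GI/n$ system whose service times have all moments, for every $p$,
$$
\mathbb P\big(Q\ge y/(1-R/n)\big)\le C(G,p)\,y^{-p},\qquad y>0 .
$$
Since $\delta/(1-R/n)=\delta+1/\beta$, this gives $\|\delta Q\|_p\lesssim1$.

Consider the stationary system on the whole time axis. Let $\Pi$ be the arrival process. Let $s_i$ and $S_i$ be the service start time and the service time of customer $i$, and let $B$ count service starts. Then $dB=d\Pi-dQ$, so $\|\delta^2B(I)\|_p\lesssim1$ for every unit interval $I$.

At time zero, $\nu=\sum_{s_i\le0}1(S_i>-s_i)\varepsilon_{-s_i}$. We center the indicators and integrate the $dQ$ term by parts, obtaining
$$
\begin{aligned}
\mathbf X={}&\delta\sum_{s_i\le0}\big(1(S_i>-s_i)-\bar G(-s_i)\big)\varepsilon_{-s_i}\\
&+\delta\int_{-\infty}^0\bar G(-s)\,\varepsilon_{-s}\,\big(\Pi(ds)-R\,ds\big)+\int_0^\infty\delta Q(-t)\,\kappa_t\,dt .
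\end{aligned}
$$
The last term is $O(1)$ in $L^p$, by (2.1) and Minkowski's inequality.

For the first term we use Rosenthal's inequality [19]. For martingale differences $d_i$ in a Hilbert space and $p\ge2$, it states that
$$
\Big\|\,\big|\sum d_i\big|\,\Big\|_p\le C_p\Big\|\sum\mathbb E\big(|d_i|^2\mid\mathcal F_{i-1}\big)\Big\|_{p/2}^{1/2}+C_p\Big(\sum\mathbb E|d_i|^p\Big)^{1/p}.
$$
The time $s_i$ is determined by $\Pi$ and the service times of earlier customers. So the terms with $s_i\in I=(-j-1,-j]$ are martingale differences. For $p\ge2$, their conditional $p$th moments in the norm $|\cdot|_{2,l}$ are at most $C\delta^p(1+j)^{lp}\bar G(j)1(s_i\in I)$.

Their sum therefore has $L^p$ norm $\lesssim(1+j)^l\bar G(j)^{1/p}$, which is summable in $j$. The compensated Poisson integral is bounded in the same way. ∎

## Appendix B. Gradient Bounds

### B.1. Renewal estimates

Let $u=\sum_{i\ge1}g^{*i}$ be the renewal density. We need the standard estimate
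$$
|u(t)-1|\le C_j(1+t)^{-j}\quad\text{for every }j.\tag{B.1}
$$
To see it, let $\tilde g$ be the Laplace transform of $g$. The function $u-g-(1-e^{-t})$ has transform $\tilde g^2/(1-\tilde g)-1/(s(1+s))$. This transform is smooth on $\{\operatorname{Re}s\ge0\}$, because the poles at zero cancel. It and all its derivatives are bounded by constant multiples of $(1+|s|)^{-2}$. Fourier inversion gives (B.1).

For tangential $v$, put $g_v(t)=v(T_tr)=-\frac{d}{dt}v(T_t1)$. Let $\psi_v$ solve $\psi_v=g_v+g*\psi_v$, and define
$$
v_t=vT_t+\int_0^t\psi_v(s)\,\varepsilon_0T_{t-s}\,ds .
$$
The function $v_t(1)=v(T_t1)+\bar G*\psi_v(t)$ vanishes at zero and has derivative zero. So $v_t$ is tangential.

Since $\int_0^tg_v=-v(T_t1)$, we have $\psi_v(t)=g_v(t)+(u-1)*g_v(t)-v(T_t1)$. By (2.1) and (B.1),
$$
|\psi_v(t)|+|v_t|_{k,l}\lesssim(1+t)^{-j}|v|\quad\text{for all }j,l.\tag{B.2}
$$

For arbitrary $v$, write $v^\circ=v-v(1)\varepsilon_0$ and $\zeta_v(t)=v(T_t1)$. Then $\zeta_v=v(1)\bar G-\bar G*\psi_{v^\circ}$. Since $\bar G+u*\bar G=1$,
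$$
(\zeta_v+u*\zeta_v)(t)=v(1)-\int_0^t\psi_{v^\circ}(s)\,ds.\tag{B.3}
$$

### B.2. Proof of Lemma 4

Let $\xi$ and $\xi'$ be the forcing terms in (2.4). Their difference $d=\xi-\xi'$ is deterministic, and $|d(t)|\lesssim(1+t)^{-j}|z-z'|$ for every $j$.

Put $\bar\xi=\xi+|d|$, and for $c\ge0$ let $y^c$ solve $y^c=\bar\xi+g*(y^c-c)^+$. Picard iteration preserves order. Hence $y^c$ decreases in $c$, it lies below every supersolution, and $Y,Y'\le y^\beta$.

*Growth.* Let $\eta=\bar\xi+u*\bar\xi$, so that $\eta=\bar\xi+g*\eta$, and let $\eta^*_t=\sup_{s\le t}|\eta_s|$. On $[0,t]$, the function $\eta+\eta_t^*$ is nonnegative and is a supersolution of the equation for $y^0$. So $y^0\le2\eta^*_t$ there.

The deterministic part of $\bar\xi$ is bounded and integrable, and contributes $O(1)$ to $\eta^*_t$. By (B.3) and the stochastic Fubini theorem, the contribution of $N(1)$ to $\eta_t$ is
$$
M_t(1)-\int_0^t\psi_{M^\circ_{t-s}}(s)\,ds .
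$$
Put $\beta_0=\min(\beta,1)$ and $\Lambda_t=\beta_0+2\eta^*_t$. Then (B.2) and Doob's inequality give
$$
\|\Lambda_t\|_p\lesssim(1+t)^{1/2}.\tag{B.4}
$$
We have $q(\mathbf Y_s)\le\Lambda_t$ for $s\le t$. By (2.1), the Gaussian vector $N_t$ has moments bounded in $t$. The first bound in (2.8) now follows from (2.3), on taking $z'=z$.

*Contraction.* Define the positive operator $\mathcal K\varphi=g*\big(\varphi\,1(y^\beta>\beta)\big)$. Since $|q(\mathbf Y)-q(\mathbf Y')|\le|Y-Y'|\,1(y^\beta>\beta)$, we have $|Y-Y'|\le|d|+\mathcal K|Y-Y'|$. Therefore
$$
|Y_t-Y'_t|\le\sum_{i\ge0}\mathcal K^i|d|(t).\tag{B.5}
$$

Consider $w=\beta_0+y^{\beta-\beta_0}-y^\beta$, which is at least $\beta_0$. Subtracting the two equations gives
$$
w=\beta_0+g*\big[(y^\beta-\beta+w)^+-(y^\beta-\beta)^+\big]\ge\beta_0+\mathcal Kw .
$$
Also $w\le\beta_0+g*(y^0)^+\le\Lambda_t$ on $[0,t]$. With $\lambda=\beta_0/\Lambda_t\le1$, it follows that $\mathcal Kw\le(1-\lambda)w$ on $[0,t]$. Hence $\mathcal K^i1(t)\le\lambda^{-1}(1-\lambda)^i$.

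For every $j$, the terms of (B.5) with $i>t/4$ thus add up to at most
$$
\sup|d|\;\lambda^{-2}e^{-\lambda t/4}\le C_j\sup|d|\;\lambda^{-2-j}(1+t)^{-j}.
$$
By (B.4), the $L^p$ norm of this expression is $\lesssim(1+t)^{1-j/2}|z-z'|$.

For $i\le t/4$, let $S_1,S_2,\dots$ be i.i.d. with law $G$. Then
$$
\mathcal K^i|d|(t)\le\sup_{s\ge t/2}|d(s)|+\sup|d|\;\mathbb P(S_1+\dots+S_i>t/2).
$$
Since $G$ has mean one and all moments, the probability decays faster than any power of $t$, uniformly in $i\le t/4$.

We conclude that $\|Y_t-Y'_t\|_p\lesssim(1+t)^{-j}|z-z'|$ for every $j$. Substituting this in (2.3) gives the second bound in (2.8).

*Invariant law.* Extend $M$ to negative times. Let $\mathbf Y^{(t)}$ be the state at time zero of the solution started from $0$ at time $-t$. For $s\in[t,t+1]$, condition on the state at time $-t$ and apply (2.8). This gives
$$
\big\|\,|\mathbf Y^{(s)}-\mathbf Y^{(t)}|_{2,l}\big\|_p\lesssim(1+t)^{-2}.
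$$
So $\mathbf Y^{(t)}$ converges in all these norms, and the limit has moments $O(1)$. Its law $\pi$ is invariant, and is the only invariant law, by (2.8).

The stationary solution satisfies (1.1) with $\xi_t=\int_{-\infty}^tdM_s(T_{t-s}1)$. The identity $2G_e(\varphi A\varphi)+\varphi(0)^2+G(\varphi^2)=0$ shows that this process has covariance $G_e(T_t1)=\int_t^\infty\bar G$ at lag $t\ge0$. ∎

### B.3. Proof of Lemma 5: tangential derivatives

Call a function $f$ *tangentially regular* if it is smooth along every finite-dimensional family of tangential directions and, for all $k\ge2$, $\ell\ge0$ and tangential $\mathbf v=(v_1,\dots,v_\ell)$,
$$
|D^\ell f(z)[\mathbf v]|\lesssim\prod_i|v_i|,\qquad |D^\ell f(z)[\mathbf v]-D^\ell f(z')[\mathbf v]|\lesssim|z-z'|\prod_i|v_i| .\tag{B.6}
$$
The function $F$ has this property. Indeed, its pieces agree on each hyperplane, and so do their tangential derivatives.

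Let $v$ be tangential. Then $q(\mathbf Y_t+v_t)=q(\mathbf Y_t)$. By (2.3), $\mathbf Y_t+v_t$ is the solution started from $z+v$ with $W$ replaced by $W+\int_0^\cdot\psi_v$. The Cameron–Martin formula gives
$$
P_tF(z+v)=\mathbb E\Big[F(\mathbf Y_t+v_t)\exp\Big(-\int_0^t\psi_v\,dW-\frac12\int_0^t\psi_v^2\,ds\Big)\Big].
$$

Both $v_t$ and $\psi_v$ are linear in $v$. Differentiating under the expectation, which the polynomial bounds permit, we obtain
$$
D^\ell P_tF(z)[\mathbf v]=\sum_{I\subset\{1,\dots,\ell\}}\mathbb E\Big[D^{|I|}F(\mathbf Y_t)\big[((v_i)_t)_{i\in I}\big]\,H_I(t)\Big].
$$
Here $H_I(t)$ is the derivative of the exponential at $v=0$ in the directions $v_i$, $i\notin I$. It is a polynomial in Wiener integrals and does not depend on $z$. By (B.2), $\|H_I(t)\|_p\lesssim\prod_{i\notin I}|v_i|$, uniformly in $t$.

Now compare the starting points $z$ and $z'$, using (B.6) for $F$, (B.2), (2.8) and Hölder's inequality. The polynomial factor in (B.6) costs a fixed power of $1+t$, while $j$ in (2.8) is arbitrary. Hence
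$$
\big|D^\ell P_tF(z)[\mathbf v]-D^\ell P_tF(z')[\mathbf v]\big|\lesssim(1+t)^{-2}|z-z'|\prod_i|v_i| .\tag{B.7}
$$
Taking $\ell=0$ and integrating $z'$ against $\pi$ gives $|P_tF(z)-\pi F|\lesssim(1+t)^{-2}$. For $\ell\ge1$, apply (B.7) at order $\ell-1$ with $z'=z+sv_\ell$ and let $s\to0$. This gives $|D^\ell P_tF(z)[\mathbf v]|\lesssim(1+t)^{-2}\prod_i|v_i|$.

The integral defining $f$ therefore converges with all its tangential derivatives, and $f$ is tangentially regular. By the Markov property,
$$
P_tf-f=\int_0^t(\pi F-P_sF)\,ds.\tag{B.8}
$$

### B.4. Proof of Lemma 5: normal derivatives

Let $\omega=\frac12(\varepsilon_0+G)$, so that $\omega(1)=1$. Write $z=x\omega+y$ with $y$ tangential, and regard $f$ as a function of $(x,y)$. Decompose in the same way
$$
M=M(1)\omega+M^\perp,\qquad b=b_1\omega+b^\perp,\qquad\text{where } b_1(z)=-\hat z(r).
$$
Since $\operatorname{Cov}(M_1(\varphi),M_1(1))=2\omega(\varphi)$, the process $M^\perp$ is independent of $M(1)$, and $M_t(1)$ has variance $2t$. On regular functions,
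$$
\mathcal L_0f=f_{xx}+b_1f_x+\mathcal Tf,\qquad \mathcal Tf=Df[b^\perp]+\tfrac12\,\mathbb E\,D^2f[M_1^\perp,M_1^\perp].
$$
The operator $\mathcal T$ involves only tangential derivatives, so $\mathcal Tf$ is already defined for our $f$.

*The equation.* Let $t\le1$. By (2.2) and (2.8), $\mathbf Y_t-z$ is $O(\sqrt t)$ in every $L^p$ and every norm of $V_{k+1}$. The map $b$ is Lipschitz from $V_{k+1}$ to $V_{k+2}$. So $\mathbf Y_t-z-tb(z)-M_t$ is $O(t^{3/2})$ in $V_{k+2}$, and (B.6) gives
$$
P_tf(z)=\mathbb Ef\big(z+tb(z)+M_t\big)+O(t^{3/2}).\tag{B.9}
$$

Expand to second order in the tangential increment $tb^\perp+M_t^\perp$. The term linear in $M_t^\perp$ has mean zero, by independence. In the other derivative terms, (B.6) lets us move the base point to $z$ at a cost $O(t^{3/2})$. Thus
$$
P_tf(z)=\mathbb Ef\big(x+tb_1(z)+M_t(1),\,y\big)+t\,\mathcal Tf(z)+O(t^{3/2}).
$$

Fix $y$. The function $f(\cdot,y)$ is locally Lipschitz, and its derivative grows polynomially. As $t\downarrow0$, the quotient $t^{-1}\big[\mathbb Ef(x+M_t(1),y)-f(x,y)\big]$ tends to $f_{xx}$ in the sense of distributions in $x$. The effect of the shift $tb_1$, divided by $t$, is
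$$
b_1(z)\int_0^1\mathbb Ef_x\big(x+stb_1(z)+M_t(1),\,y\big)\,ds .
$$
This is locally bounded and tends to $b_1f_x$ at every Lebesgue point of $f_x$. Comparing with (B.8), we find that for each $y$, in the sense of distributions in $x$,
$$
f_{xx}=\pi F-F-b_1f_x-\mathcal Tf.\tag{B.10}
$$

*The first derivative.* We have $\partial_xb_1=-\omega(r)+r(0)1(x>\beta)$. Put $\Xi=\pi F-F-\mathcal Tf+f\,\partial_xb_1$. Then (B.10) says that $(f_x+b_1f)_x=\Xi$. Integrating twice,
$$
f_x(x,y)=f(x+1,y)-f(x,y)-(b_1f)(x,y)+\int_x^{x+1}\big[b_1f-(x+1-s)\Xi\big](s,y)\,ds .
$$
Every term on the right is smooth in $y$. Its $y$-derivatives are continuous in $x$ and satisfy (2.5). For the term $Df[b^\perp]$ in $\Xi$, we use (B.6) at index $k+1$. So $f_x$ has these properties too, and by (B.10) so does $f_{xx}$. This proves the continuity statement of the lemma, and shows that (B.10) holds pointwise.

*Higher derivatives.* On a fixed slab, $F$ is regular and $b$ is affine. Suppose that, for every $k$, all mixed derivatives of $f$ with at most $j$ derivatives in $x$ exist on the slab, are continuous, and satisfy (2.5), where $j\ge1$. Then the right side of (B.10) has the same property with $j-1$ in place of $j$. Hence $f$ has it with $j+1$.

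By induction, $f$ is regular on each slab. Equation (B.10) is the identity $\mathcal L_0f=\pi F-F$. ∎

## Appendix C. Proof of Lemma 1

*Removing the singular terms.* For $c\in\Gamma$, let $\sigma_c=1$ if $c\ge0$ and $\sigma_c=-1$ otherwise. Put
$$
\chi_c(x)=\big(\sigma_c(x-c)\big)^+,\qquad z^c=z-(x-c)\varepsilon_0 .
$$
On the support of $\chi_c$ we have $|x-c|\le|x|$, and so $|z^c|_{k,m}\le C|z|_{k,m}$. The functions below are therefore piecewise regular, uniformly in $c$.

Define
$$
f_1(z)=\sum_{c\in\Gamma}\chi_c(x)J_c(z^c),\qquad F_1=F-\mathcal L_0f_1 .
$$
Then $f_1$ is continuous and $\mathcal B_0f_1=J$. Let $[F_1]_c=F_1^+-F_1$ be the jump of $F_1$ on $\{x=c\}$, and define
$$
f_2(z)=\sum_{c\in\Gamma}\frac{\sigma_c}{2}\chi_c(x)^2\,[F_1]_c(z^c),\qquad F_2=F_1-\mathcal L_0f_2 .
$$
The first derivative of $f_2$ is continuous, and $D^2f_2[v^2]$ jumps by $v(1)^2[F_1]_c$ at $c$. Since $b$ is continuous, $\mathcal L_0f_2$ jumps by $[F_1]_c$. Hence $F_2$ is continuous.

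Let $f_3$ be the function given by Lemma 5 for $F_2$. Then
$$
f_\theta=f_3-f_1-f_2,\qquad\gamma_0(\theta)=\pi F_2
$$
satisfy (2.6) and are linear in $\theta$. Lemma 4 gives $\gamma_0(\theta)=O(1)$.

*Identifying the constant.* If $f$ is regular on all of $V$, then (B.9) and Taylor's theorem give $P_tf-f=t\mathcal L_0f+O(t^{3/2})$. Integrating against $\pi$ shows that $\pi\mathcal L_0f=0$.

The choice $f=x$ gives $\pi b_1=0$. Next, for $\varphi\in C_c^\infty(\mathbb R)$, choose a function $f$ of $x$ with $f'(x)=-\int_x^\infty\varphi$. This gives
$$
\pi[\varphi(x)]=\int\varphi(c)\,\pi\big[b_11(x\le c)\big]\,dc .
$$
So $Y(\infty)$ has the density
$$
p_0(c,\beta)=\pi\big[b_11(x\le c)\big]=-\pi\big[b_11(x>c)\big].\tag{C.1}
$$
In particular the hyperplanes are $\pi$-null, and (C.1) is continuous in $c$.

Now mollify $f_2$ in the direction $\varepsilon_0$. The mollified functions are regular on $V$. Their first two derivatives are uniformly polynomially bounded and converge off the hyperplanes. By dominated convergence, $\pi\mathcal L_0f_2=0$. Therefore $\gamma_0(\theta)=\pi F-\pi\mathcal L_0f_1$.

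For $J=0$ this equals $\pi F$. For $\theta=(0,1_c)$ it equals $-\sigma_c\,\pi\big[b_11(\sigma_c(x-c)>0)\big]$, which is $p_0(c,\beta)$ by (C.1). ∎

## Appendix D. Probability Metrics and Staffing

*Proof of Corollary 1.* Let $c\in\mathbb L$. Apply Theorem 2 with $K=1$, taking $h=(1+|c|)^21(x>c)$ if $c\ge0$ and $h=(1+|c|)^21(x\le c)$ if $c<0$. These functions obey polynomial bounds that do not depend on $c$. Hence
$$
\big|\mathbb P(\tilde X(\infty)\le c)-\mathbb P(Y(\infty)\le c)\big|\lesssim\delta(1+|c|)^{-2}.
$$
The bound on $p_0$ in Theorem 1 extends this inequality to all real $c$. Taking the supremum and the integral over $c$ gives the two upper bounds.

By Lemma 3, half the mass of $\tilde X(\infty)$ sits on $O(1/\delta)$ lattice points, so some atom has mass of order at least $\delta$. Since $Y(\infty)$ has no atoms, the Kolmogorov distance is at least half that mass. ∎

*Proof of Corollary 2.* Fix $\beta$ and let $\Gamma=\{\beta\}$. In this proof constants may depend on $\beta$.

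*Step 1: a joint expansion.* Consider a system with $\delta(n-R)=\beta+\tau$, where $|\tau|\le\beta/2$. Describe it by $\mathbf X'=\mathbf X-\tau G_e$, and write $\langle\cdot\rangle'$ for the corresponding expectation. The values of $\mathbf X'(1)$ lie in a lattice containing $\beta$. With $q$ and $\hat z$ defined from $\beta$, we have
$$
q(\mathbf X')=\delta Q,\qquad\delta(\nu-RG_e)=\hat{\mathbf X}'+\tau G_e .
$$

The proof of Lemma 2 therefore applies with $\hat z$ replaced by $\hat z+\tau G_e$. This adds $\tau\mathcal L_j'f$ to $\mathcal L_jf$, where $\mathcal L'_jf$ is piecewise regular and does not depend on $R$ or $\tau$. With $\theta_i'=(\mathcal L_i'f_\theta,0)$, identity (3.1) becomes
$$
\langle\theta\rangle'=\gamma_0(\theta)+\sum_{i=1}^K\delta^i\langle\theta_i\rangle'+\tau\sum_{i=0}^K\delta^i\langle\theta_i'\rangle'+O(\delta^K).
$$
The case $K=0$, with Lemma 3, gives $\langle\theta\rangle'=O(1)$ for every $\theta$. The case $K=1$ then gives $\langle\theta\rangle'=\gamma_0(\theta)+O(\delta+|\tau|)$. Finally, $K=2$ gives
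$$
\langle\theta\rangle'=\gamma_0(\theta)+\delta\gamma_1(\theta)+\tau\gamma_0(\theta_0')+O(\delta^2+\tau^2).
$$

The delay probability equals $\langle(1(x>\beta),0)\rangle'+\delta\langle(0,1_\beta)\rangle'$. So, for some number $\varrho$,
$$
\mathbb P(X(\infty)\ge n)=\alpha_0(\beta)+\delta\alpha_1(\beta)+\tau\varrho+O(\delta^2+\tau^2).\tag{D.1}
$$
Let $R\to\infty$ with $\tau$ fixed. By (1.3), $\alpha_0(\beta+\tau)=\alpha_0(\beta)+\tau\varrho+O(\tau^2)$. Thus $\alpha_0'(\beta)$ exists and equals $\varrho$.

*Step 2: the derivative is negative.* The solution of (2.4) decreases in $\beta$. So for $\tau>0$ we have $\alpha_0(\beta+\tau)\le\mathbb P(Y(\infty)>\beta+\tau)$, where $Y(\infty)$ has parameter $\beta$. Hence $\alpha_0'(\beta)\le-p_0(\beta,\beta)$, and it suffices to show that $p_0(\beta,\beta)>0$.

Start $\mathbf Y$ from $\pi$. On $[0,1]$, write $W_t$ as $tW_1$ plus an independent Brownian bridge, and condition on $\mathbf Y_0$, $M'$ and the bridge. Raising $W_1$ by $s>0$ raises $\xi_t$ by $s\int_0^t\bar G$. By (2.4), it raises $Y_1$ by an amount between $s\int_0^1\bar G$ and $s(1+\int_0^1u)$.

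Conditionally, $Y_1$ is thus an increasing bi-Lipschitz function of a standard normal variable. Fatou's lemma gives
$$
p_0(\beta,\beta)=\lim_{\tau\downarrow0}\tau^{-1}\,\mathbb P(\beta<Y_1\le\beta+\tau)>0 .
$$

*Step 3: staffing.* Let $n=R+\beta\sqrt R+s$ with $|s-\beta_\bullet|\le2$. Taking $\tau=s\delta$ in (D.1) gives
$$
\mathbb P(X(\infty)\ge n)=\alpha_0(\beta)+\delta\,\alpha_0'(\beta)(s-\beta_\bullet)+O(\delta^2).
$$
For a sufficiently large $C$, the target is therefore met when $s\ge\beta_\bullet+C\delta$ and missed when $s<\beta_\bullet-C\delta$. Under first-come-first-served, the delay probability is nonincreasing in $n$. Both bounds on $n^*(R)$ follow. ∎

## References

1. R. Aghajani and K. Ramanan. Ergodicity of an SPDE associated with a many-server queue. *Ann. Appl. Probab.* 29 (2019).
2. R. Aghajani and K. Ramanan. The limit of stationary distributions of many-server queues in the Halfin–Whitt regime. *Math. Oper. Res.* 45 (2020).
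3. A. D. Barbour. Asymptotic expansions based on smooth functions in the central limit theorem. *Probab. Theory Related Fields* 72 (1986).
4. A. Braverman and J. G. Dai. High order steady-state diffusion approximation of the Erlang-C system. arXiv:1602.02866.
5. A. Braverman and J. G. Dai. Stein's method for steady-state diffusion approximations of $M/Ph/n+M$ systems. *Ann. Appl. Probab.* 27 (2017).
6. A. Braverman, J. G. Dai and X. Fang. High-order steady-state diffusion approximations. *Oper. Res.* 72 (2024).
7. A. Braverman, J. G. Dai and J. Feng. Stein's method for steady-state diffusion approximations: an introduction through the Erlang-A and Erlang-C models. *Stoch. Syst.* 6 (2016).
8. A. Braverman and Z. Scully. Diffusion approximation error for queueing systems with general primitives. arXiv:2407.12716.
9. L. Brown et al. Statistical analysis of a telephone call center: a queueing-science perspective. *J. Amer. Statist. Assoc.* 100 (2005).
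10. B. Chatterjee, S. T. Maguluri and D. Mukherjee. Higher-order approximations of sojourn times in $M/G/1$ queues via Stein's method. arXiv:2601.12197.
11. D. Gamarnik and D. A. Goldberg. Steady-state $GI/G/n$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 23 (2013).
12. N. Gast, L. Bortolussi and M. Tribastone. Size expansions of mean field approximation: transient and steady-state analysis. *Perform. Eval.* 129 (2019).
13. I. Gurvich. Diffusion models and steady-state approximations for exponentially ergodic Markovian queues. *Ann. Appl. Probab.* 24 (2014).
14. S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. *Oper. Res.* 29 (1981).
15. A. J. E. M. Janssen, J. S. H. van Leeuwaarden and B. Zwart. Corrected asymptotics for a multi-server queue in the Halfin–Whitt regime. *Queueing Syst.* 58 (2008).
16. A. J. E. M. Janssen, J. S. H. van Leeuwaarden and B. Zwart. Refining square-root safety staffing by expanding Erlang C. *Oper. Res.* 59 (2011).
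17. H. Kaspi and K. Ramanan. SPDE limits of many-server queues. *Ann. Appl. Probab.* 23 (2013).
18. Y. Li and D. A. Goldberg. Simple and explicit bounds for multi-server queues with $1/(1-\rho)$ scaling. arXiv:1706.04628.
19. I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994).
20. J. Reed. The $G/GI/N$ queue in the Halfin–Whitt regime. *Ann. Appl. Probab.* 19 (2009).
21. J. Reed and R. Talreja. Distribution-valued heavy-traffic limits for the $G/GI/\infty$ queue. *Ann. Appl. Probab.* 25 (2015).
22. D. Talay and L. Tubaro. Expansion of the global error for numerical schemes solving stochastic differential equations. *Stoch. Anal. Appl.* 8 (1990).
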